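\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathrsfs,tikz-cd}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathscr O}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cA}{\mathscr A}
\newcommand{\cC}{\mathscr C}
\newcommand{\cM}{\mathscr M}
\newcommand{\Mac}{\mathsf M}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\DT}{\mathrm{DT}}
\newcommand{\PT}{\mathrm{PT}}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\lExt}{\mathscr{E}xt}
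\DeclareMathOperator{\lHom}{\mathscr{H}om}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}

\title[A short proof of the local DT/PT correspondence]
{A short proof of the higher rank \\ local DT/PT correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the higher rank local DT/PT correspondence of
Beentjes and Ricolfi. The wall-crossing factor is found from a first order
difference equation in the motivic Hall algebra, whose coefficients are
Hilbert schemes of points. This takes the place of Joyce's no-poles theorem.
The proof uses no stability condition. It therefore also yields the
Gholampour--Kool formula in full, and the virtual Euler characteristics of
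Quot schemes of locally free sheaves on smooth $3$-folds.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a smooth complex projective $3$-fold $X$ and a coherent sheaf $\F$ on $X$
of rank $r$ and homological dimension at most one. Put
$\G=\lExt^1(\F,\OO_X)$. There are two ways of modifying $\F$ at finitely many
points. A zero-dimensional quotient of $\F$ has a kernel $K$, and a
zero-dimensional quotient of $\G$ determines by duality a complex $J$ with
$H^0(J)=\F$ (see Section~\ref{sec:families}). If $\F$ is slope stable, then
$K$ is counted by Donaldson--Thomas (DT) theory and $J$ by higher rank
Pandharipande--Thomas (PT) theory.

For $X$ Calabi--Yau, Beentjes and Ricolfi \cite{BR} pull back the Behrend
functions $\nu_{\DT}$, $\nu_{\PT}$ of the DT and PT moduli spaces to the Quot
schemes, and form the series
\[
\mathsf{DT}_{\F}(q)=\sum_{n\geq0}\chi(\Quot_X(\F,n),\nu_{\DT})q^n,\qquad
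\mathsf{PT}_{\F}(q)=\sum_{n\geq0}\chi(\Quot_X(\G,n),\nu_{\PT})q^n.
\]
Their main theorem, a local form of Toda's formula \cite[Thm.~1.2]{Toda}, is
\begin{equation}\label{eq:BR}
\mathsf{DT}_{\F}(q)=\Mac((-1)^rq)^{r\chi(X)}\cdot\mathsf{PT}_{\F}(q),
\qquad \Mac(q)=\prod_{m\geq1}(1-q^m)^{-m}.
\end{equation}
Its proof depends on Joyce's no-poles theorem \cite[Thm.~8.7]{Joyce}, a deep
result resting on his theory of virtual indecomposables; see the discussion
in \cite[Sec.~6.3]{BriCurves}. In this paper we replace that theorem by an
induction of a few lines.

\subsection{Main results}
Let $\cM$ be Lieblich's algebraic stack of complexes $E\in D^b(X)$ with
$\Ext^{<0}(E,E)=0$ \cite{Lieblich}. The objects $K$ and $J$ define morphisms
\[
\phi\colon\Quot_X(\F,n)\to\cM,\qquad \psi\colon\Quot_X(\G,n)\to\cM.
\]
We treat at once two choices of a function $w$ on $\cM$ and a sign $\sigma$:
\begin{itemize}
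\item[(E)] $X$ is arbitrary, $w=1$ and $\sigma=1$;
\item[(B)] $X$ is Calabi--Yau, $w=\nu_{\cM}$ is the Behrend function, and
$\sigma=-1$.
\end{itemize}

\begin{thm}\label{thm:A}
Let $\F$ be any coherent sheaf on $X$ of rank $r$ and homological dimension
at most one. In both cases \textup{(E)} and \textup{(B)},
\[
\sum_{n\geq0}\chi(\Quot_X(\F,n),\phi^*w)q^n
=\Mac(\sigma^rq)^{r\chi(X)}\sum_{n\geq0}\chi(\Quot_X(\G,n),\psi^*w)q^n.
\]
\end{thm}

\begin{corollary}[Beentjes--Ricolfi]\label{cor:BR}
If $X$ is Calabi--Yau and $\F$ is moreover torsion free and slope stable,
then \eqref{eq:BR} holds.
\end{corollary}

For torsion free $\F$, case (E) is the formula of Gholampour and Kool
\cite[Thm.~1.1]{GK}, which is recovered in \cite{BR} for stable $\F$. Since
Theorem~\ref{thm:A} also applies to $\OO_X^{\oplus r}$, it implies the
remaining one of the three theorems in \cite[Sec.~1.1]{BR}.

\begin{thm}[Beentjes--Ricolfi]\label{thm:B}
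For a locally free sheaf $\F$ of rank $r$ on a smooth $3$-fold $X$, not
necessarily projective,
\[
\sum_{n\geq0}\widetilde\chi(\Quot_X(\F,n))q^n=\Mac((-1)^rq)^{r\chi(X)}.
\]
\end{thm}

The proof of Theorem~\ref{thm:A} runs as follows. In the Hall algebra, the
series of the two Quot schemes are conjugate by the series $\delta(q)$ of all
zero-dimensional sheaves. The coefficients of $\delta$ have poles at $\LL=1$,
so one cannot take their Euler characteristics. However, any conjugate
$y=\delta\star x\star\delta^{-1}$ of a constant $x$ satisfies
\[
y(\LL q)\star h(q)=h(q)\star y(q),\qquad h(q)=\sum_{n\geq0}[\Hilb^nX]q^n,
\]
an equation in which $\delta$ no longer occurs. It shows inductively that $y$
has no poles if $x$ has none. At $\LL=1$ it becomes a differential equation,
whose solution is the wall-crossing factor.

Apart from standard foundations, we quote three results: the associativity of
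the motivic Hall algebra, the Behrend function identities
\eqref{eq:B1}--\eqref{eq:B2}, and the formulas \eqref{eq:Hilb} for
$\Hilb^nX$. All three are also used in the proof of \eqref{eq:BR} in
\cite{BR}. We do not use the no-poles theorem, generalised DT invariants, or
Toda's global Hall algebra identity. We neither use nor reprove the closed
immersions into the DT and PT moduli spaces, or the critical structure and
virtual motive of $\Quot_{\A^3}(\OO^{\oplus r},n)$, which appear in
\cite{BR}.

\subsection{Earlier work on wall-crossing}
The method of integrating a Hall algebra identity by means of the Behrend
function identities is due to Joyce--Song \cite{JS} and Bridgeland
\cite{BriCurves,BriHall}, and in higher rank to Toda \cite{Toda}. Our
Lemma~\ref{lem:int} is essentially a special case of
\cite[Thms.~5.1, 5.2]{BriHall}, and we include its proof. The morphism $\psi$
and, for stable $\F$, Proposition~\ref{prop:identity} come from
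\cite[Sec.~5]{BR}. We prove the latter directly, using the same two
filtrations, in a heart that involves no stability condition.

The identity $\delta(\LL q)=h(q)\star\delta(q)$ is well known
\cite{ER,BriCurves}. The idea of using such an identity to control the poles
of a conjugation is due to Reineke \cite[Secs.~3, 5]{Reineke} and
Kontsevich--Soibelman \cite[Sec.~7.3]{KS}, and these are the closest
precedents for our argument. They conjugate in a quantum torus, where the
answer can be written down. On a Calabi--Yau $3$-fold, passing to the quantum
torus requires motivic vanishing cycles, orientation data and the motivic
integral identity; Chang \cite{Chang} uses these to refine the rank one
correspondence. The step that appears to be new here is the recursion of
Proposition~\ref{prop:conj}. It takes place in the Hall algebra itself, so the
numerical identities suffice.

For unweighted Euler characteristics in rank one, Stoppa and Thomas
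\cite[Sec.~5]{ST} already avoided virtual indecomposables. Another approach
to the general no-poles theorem is developed by Behrend and Ronagh
\cite{BehRon}.

\subsection*{Conventions}
The ground field is $\C$. Calabi--Yau means smooth and projective with
$K_X=0$ and $H^1(X,\OO_X)=0$. We write $\Coh_0(X)$ for the category of
sheaves of finite length, and $E^\vee=\mathbf R\lHom(E,\OO_X)$. For a
constructible function $f$ on a scheme $T$ of finite type we set
$\chi(T,f)=\sum_kk\,\chi(f^{-1}(k))$, and $\widetilde\chi(T)=\chi(T,\nu_T)$.
The Behrend function is multiplicative on products, and
$\nu_S=(-1)^dg^*\nu_T$ for a smooth morphism of stacks $g\colon S\to T$ of
relative dimension $d$; see \cite{Behrend} and \cite[Sec.~4.1]{JS}.

\section{Tools for the proof of Theorem \ref{thm:A}}

\subsection{Moduli of complexes and their weights}\label{sec:moduli}
Let $\cA\subset D^b(X)$ consist of the complexes $E$ such that $H^i(E)=0$ for
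$i\neq0,1$, the sheaf $H^1(E)$ has finite length, and $H^0(E)$ has no nonzero
subsheaf of finite length. This is the heart obtained by tilting $\Coh(X)$ at
the torsion class $\Coh_0(X)$ \cite{HRS}. By the long exact cohomology
sequence,
\[
\cC=\Coh_0(X)[-1]=\{E\in\cA\mid H^0(E)=0\}
\]
is closed under subobjects, quotients and extensions in $\cA$. We write
$\cC_n$ for its objects of length $n$.

Given the first two conditions defining $\cA$, the third says that
$H^3(E^\vee)=0$. The vanishing of a cohomology sheaf, and the finiteness of
the support of the top one, are open conditions in a family of perfect
complexes on $X$. So $\cA$ and $\cC_n$ define open substacks of $\cM$, which
we denote by the same letters.

If $A,B$ are families of objects of $\cA$ over a scheme $S$, the relative
$\mathbf R\!\Hom(A,B)$ is a perfect complex on $S$ whose fibres have no
negative cohomology. Locally it is therefore a complex of vector bundles
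$V^0\to V^1\to\cdots$, and morphisms $A\to B$ are parametrised by the kernel
of $V^0\to V^1$, an affine $S$-scheme of finite type. In particular, equality
of two morphisms is a closed condition.

Let $A\in\cC_n$, and let $B\in\cA$ have rank $r$. As $A\otimes K_X\cong A$,
Serre duality and Riemann--Roch give
\begin{equation}\label{eq:RR}
\hom(A,B)-\ext^1(A,B)+\ext^1(B,A)-\hom(B,A)=\chi(A,B)=rn.
\end{equation}
Evaluating $w$ on the middle terms of extensions, we also have
\begin{gather}
w(A\oplus B)=\sigma^{rn}w(A)w(B),\label{eq:B1}\\
\begin{split}
\chi(\PP\Ext^1(B,A),w)&-\chi(\PP\Ext^1(A,B),w)\\
&=\bigl(\ext^1(B,A)-\ext^1(A,B)\bigr)\,w(A\oplus B).
\end{split}\label{eq:B2}
\end{gather}
In case (E) these are obvious. In case (B) they are the Joyce--Song identities
\cite[Thm.~5.11]{JS}, proved for any two objects in the heart of a bounded
t-structure in \cite[Thm.~2.6]{Toda}.

\subsection{The Hall algebra and its integration map}
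Let $H$ be the motivic Hall algebra of $\cA$; see \cite[Secs.~3, 4]{BriHall},
and \cite[Sec.~2.5]{Toda}, \cite[App.~B]{BCR} for hearts that are open in
$\cM$. It is spanned over $\Q$ by the classes $[T]=[T\to\cA]$ of finite type
stacks with affine stabilisers. These classes are additive on disjoint unions,
agree for Zariski fibrations with the same base and fibres, and are invariant
under \emph{geometric bijections}, that is, representable morphisms inducing
an equivalence on $\C$-points. The product $[S]\star[T]$ is the stack of exact
sequences $0\to A_s\to E\to B_t\to0$ with $s\in S$ and $t\in T$, mapped to
$\cA$ by $E$. It is associative, with unit $[\cC_0]$. The scalar $\LL=[\A^1]$
is central, and $\LL$ and all $\LL^n-1$ with $n\geq1$ are invertible. Put
\[
\lambda_n=\frac{\LL^n-1}{\LL-1},\qquad
\Lambda=\Q[\LL^{\pm1},\lambda_n^{-1}:n\geq1],\qquad
\{a,x\}=\frac{a\star x-x\star a}{\LL-1}.
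\]

Let $H^{\reg}\subset H$ be the $\Lambda$-span of the classes of schemes, and
$H^{\reg}_r$ the $\Lambda$-span of those parametrising objects of rank $r$.
There is a linear map
\[
I\colon H^{\reg}\to\Q,\qquad I\bigl(f(\LL)[T]\bigr)=f(1)\,\chi(T,w)
\quad (f\in\Lambda,\ T\text{ a scheme}).
\]
To see that it is well defined, let $P(-)\in\Q(u)$ be the virtual Poincar\'e
function of stacks, with $P(\A^1)=u^2$. The assignment
$[T]\mapsto\sum_kk\,P(\{w=k\}\subset T)$ respects the relations of $H$, and
$I$ is its value at $u=-1$. We apply $I$ and $\{-,-\}$ to power series in a
central variable $q$ termwise.

\begin{lemma}\label{lem:int}
Let $a=[S\to\cC_n]$ with $S$ a scheme, and let $x\in H^{\reg}_r$. Then
$x\star a$ and $\{a,x\}$ lie in $H^{\reg}_r$, and
\[
I(x\star a)=\sigma^{rn}I(a)I(x),\qquad I(\{a,x\})=rn\,\sigma^{rn}I(a)I(x).
\]
\end{lemma}

\begin{proof}
We may assume $x=[T]$ with $T$ a scheme. Let $A$ and $B$ be the families given
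by $S$ and $T$. Stratify $S\times T$ by affine varieties $U$ over which the
relative $\mathbf R\!\Hom(B,A)$ and $\mathbf R\!\Hom(A,B)$ are sums of shifts
of trivial bundles. Over $U$, the stack of sequences $0\to A\to E\to B\to0$ is
$U\times[\Ext^1(B,A)/\Hom(B,A)]$, where the vector group acts trivially.
Rescaling an extension class does not change its middle term. Separating the
zero class from the others, we find that $U$ contributes
\begin{align*}
\LL^{-\hom(B,A)}\bigl([U]+(\LL-1)[U\times\PP\Ext^1(B,A)]\bigr)
&\quad\text{to }a\star x,\\
\LL^{-\hom(A,B)}\bigl([U]+(\LL-1)[U\times\PP\Ext^1(A,B)]\bigr)
&\quad\text{to }x\star a.
\end{align*}
Here $U$ maps to $\cA$ by $A\oplus B$. Hence $x\star a$ and $\{a,x\}$ lie in
$H^{\reg}_r$, and $I(x\star a)$ is the Euler characteristic of $S\times T$
weighted by $w(A\oplus B)$. For $I(\{a,x\})$ the weight is
\[
\bigl(\hom(A,B)-\hom(B,A)\bigr)w(A\oplus B)
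+\chi(\PP\Ext^1(B,A),w)-\chi(\PP\Ext^1(A,B),w),
\]
which equals $rn\,w(A\oplus B)$ by \eqref{eq:B2} and \eqref{eq:RR}. Now apply
\eqref{eq:B1}.
\end{proof}

\section{Conjugation by zero-dimensional sheaves}

Map $\Hilb^nX$ to $\cC_n$ by $Z\mapsto\OO_Z[-1]$, write $h_n$ for its class,
and set
\[
\delta(q)=\sum_{n\geq0}[\cC_n]q^n,\qquad h(q)=\sum_{n\geq0}h_nq^n.
\]
Both series have constant term $1$, so they are invertible in $H[[q]]$. By
Cheah \cite{Cheah} and Behrend--Fantechi \cite{BF} respectively,
\begin{equation}\label{eq:Hilb}
\sum_{n\geq0}\chi(\Hilb^nX)q^n=\Mac(q)^{\chi(X)},\qquad
\widetilde\chi(\Hilb^nX)=(-1)^n\chi(\Hilb^nX).
\end{equation}

\begin{lemma}\label{lem:hilb}
We have $\delta(\LL q)=h(q)\star\delta(q)$ and $I(h)=\Mac(q)^{\chi(X)}$.
\end{lemma}

\begin{proof}
The stack $\mathscr V_n$ of maps $\OO_X\to Q$, with $Q$ of length $n$, is a
vector bundle of rank $n$ over $\cC_n$. Its class is thus $\LL^n[\cC_n]$. The
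coefficient of $q^n$ in $h\star\delta$ is the stack of diagrams
$\OO_X\twoheadrightarrow\OO_Z\hookrightarrow Q$. Composition is a geometric
bijection from this stack to $\mathscr V_n$, because a map factors uniquely
through its image. This proves the first claim.

Next, $\Hilb^nX$ is open in $\mathscr V_n$, hence smooth over $\cM$ of
relative dimension $n$. So $\nu_{\cM}$ pulls back to $(-1)^n\nu_{\Hilb^nX}$,
and the second claim follows from \eqref{eq:Hilb} in both cases.
\end{proof}

The next proposition is the main step of the paper.

\begin{prop}\label{prop:conj}
Let $x\in H^{\reg}_r$. Then $y=\delta\star x\star\delta^{-1}$ has coefficients
in $H^{\reg}_r$, and
\[
I(y)=\Mac(\sigma^rq)^{r\chi(X)}\,I(x).
\]
\end{prop}

\begin{proof}
Write $y=\sum_ny_nq^n$, so that $y_0=x$. The substitution $q\mapsto\LL q$ is
an algebra automorphism of $H[[q]]$ fixing $x$. Lemma~\ref{lem:hilb} therefore
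gives $y(\LL q)\star h=h\star y$. Subtracting $y\star h$ and dividing by
$\LL-1$, we obtain
\begin{equation}\label{eq:difference}
\Bigl(\sum_{n\geq0}\lambda_ny_nq^n\Bigr)\star h=\{h,y\}.
\end{equation}
Since $h_0=1$, the coefficient of $q^n$ reads
\[
\lambda_ny_n=\sum_{k=1}^n
\bigl(\{h_k,y_{n-k}\}-\lambda_{n-k}\,y_{n-k}\star h_k\bigr).
\]
For $n\geq1$ the element $\lambda_n$ is a unit of $\Lambda$. So
$y_n\in H^{\reg}_r$ for all $n$, by induction and Lemma~\ref{lem:int}.

We may now apply $I$ to \eqref{eq:difference}. Put $Y=I(y)$ and
$Z=\sum_k\sigma^{rk}I(h_k)q^k=\Mac(\sigma^rq)^{\chi(X)}$. As $\lambda_n$ takes
the value $n$ at $\LL=1$, Lemma~\ref{lem:int} gives
\[
q\frac{dY}{dq}\cdot Z=r\,q\frac{dZ}{dq}\cdot Y.
\]
Thus $YZ^{-r}$ is constant, and its value is $Y(0)=I(x)$.
\end{proof}

\section{The local correspondence}

In this section $\F$ is as in Theorem~\ref{thm:A}. The complex $\F^\vee$ lies
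in degrees $0$ and $1$, and $H^1(\F^\vee)=\G$. For $Q\in\Coh_0(X)$, the duals
of $Q$ and $Q[-1]$ lie in degrees $3$ and $2$, so they receive no nonzero map
from $\F^\vee$. Dualising back, we see that
\begin{equation}\label{eq:depth}
\F\in\cA,\qquad \Hom(\cC,\F)=0.
\end{equation}

\subsection{From Quot schemes to complexes}\label{sec:families}
Let $\kappa\colon K\to\F$ be the inclusion of a subsheaf of colength $n$. In
$\cA$, the map $\kappa$ is an \emph{epimorphism}, with kernel
$(\F/K)[-1]\in\cC_n$. The universal subsheaf defines
$\phi\colon\Quot_X(\F,n)\to\cA$.

\begin{definition}
A \emph{PT extension} of $\F$ of length $n$ is a monomorphism
$\iota\colon\F\to J$ in $\cA$ with $J/\F\in\cC_n$ and $\Hom(\cC,J)=0$.
Isomorphisms of PT extensions are required to be the identity on $\F$.
\end{definition}

\begin{lemma}\label{lem:PT}
PT extensions have no nontrivial automorphisms. The scheme $\Quot_X(\G,n)$
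carries a family of PT extensions of length $n$ in which each isomorphism
class occurs exactly once.
\end{lemma}

\begin{proof}
An automorphism differs from the identity by a map $J/\F\to J$, which must
vanish.

The functor $T\mapsto Q=T^\vee[2]$ is an exact anti-equivalence from $\cC$ to
$\Coh_0(X)$, and naturally in $T$ we have
\[
\Ext^1(T,\F)=\Hom(\F^\vee,Q[-1])=\Hom(\G,Q).
\]
Let $0\to\F\to J\to T\to0$ correspond to $t\colon\G\to Q$. By
\eqref{eq:depth}, a subobject of $J$ lying in $\cC$ meets $\F$ trivially. So
$\Hom(\cC,J)\neq0$ if and only if the extension splits over a nonzero
subobject of $T$. Dually, this says that $t$ vanishes in a nonzero quotient of
$Q$. Hence PT extensions correspond to surjections $t$.

Finally, the universal quotient $\mathscr Q$ on $X\times\Quot_X(\G,n)$ is flat
over the Quot scheme, hence perfect. Omitting pullbacks, the composite
$\F^\vee\to\G[-1]\to\mathscr Q[-1]$ has a dual $\mathscr Q^\vee[1]\to\F$. Its
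cone is the required family, since duals and cones of perfect complexes
commute with derived restriction to fibres.
\end{proof}

This family defines $\psi\colon\Quot_X(\G,n)\to\cA$. It is the family used in
\cite[Sec.~5.1]{BR}.

\subsection{The Hall algebra identity}
Using $\phi$ and $\psi$, define two series with coefficients in $H^{\reg}_r$:
\[
\mathsf d=\sum_{n\geq0}[\Quot_X(\F,n)]q^n,\qquad
\mathsf p=\sum_{n\geq0}[\Quot_X(\G,n)]q^n.
\]

\begin{prop}\label{prop:identity}
We have $\mathsf d\star\delta=\delta\star\mathsf p$ in $H[[q]]$.
\end{prop}

\begin{proof}
Consider diagrams in $\cA$ of the form
\[
\begin{tikzcd}
K\arrow[r,hook,"\alpha"]\arrow[d,two heads,"\kappa"'] &
E\arrow[d,two heads,"\beta"]\\
\F\arrow[r,hook,"\iota"] & J
\end{tikzcd}
\]
where $\kappa$ is a subsheaf of finite colength, $\iota$ is a PT extension,
$\alpha$ is a monomorphism with cokernel in $\cC$, and $\beta$ is an
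epimorphism with kernel in $\cC$. Fix $\ch(E)=\ch(\F)-n[\mathrm{pt}]$. The
coefficient of $q^n$ in $\mathsf d\star\delta$ is the stack $\mathscr D$ of
pairs $(\kappa,\alpha)$. In $\delta\star\mathsf p$ it is the stack
$\mathscr P$ of pairs $(\iota,\beta)$, with $\iota$ taken from the family of
Lemma~\ref{lem:PT}. By Section~\ref{sec:moduli}, the equation
$\beta\alpha=\iota\kappa$ cuts out a closed substack of the finite type stack
$\mathscr D\times_{\cA}\mathscr P$. We claim that its projections to
$\mathscr D$ and $\mathscr P$ are geometric bijections. They are
representable, since $\mathscr D$ and $\mathscr P$ are representable over
$\cA$. By Lemma~\ref{lem:PT}, it remains to show that on $\C$-points each pair
has exactly one completion to a commutative square.

Suppose $(\kappa,\alpha)$ is given. If $S\subset E$ lies in $\cC$, then
$S\cap K\subset\ker\kappa$ by \eqref{eq:depth}, and $S/(S\cap K)\subset E/K$.
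So $S$ has length at most $n$, and there is a largest such $S$. It satisfies
$S\cap K=\ker\kappa$ and $\Hom(\cC,E/S)=0$. Therefore
$\F=K/(S\cap K)\to E/S$ is a PT extension completing the square. In any
completion $\ker\beta=S$, because $\ker\beta\in\cC$ and $\Hom(S,J)=0$. Then
$\iota$ is determined, as $\kappa$ is an epimorphism.

Suppose $(\iota,\beta)$ is given, and identify $\F$ with $H^0(J)$ by $\iota$.
The exact sequence of sheaves
\[
0\to H^0(E)\xrightarrow{H^0(\beta)}\F\to H^1(\ker\beta)
\]
shows that $K=H^0(E)$, with its canonical map to $E$, completes the square. In
any completion $\alpha$ identifies $K$ with $H^0(E)$, and then
$\kappa=H^0(\beta)$.
\end{proof}

\subsection{Proof of the correspondence}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Proposition~\ref{prop:identity} says that
$\mathsf d=\delta\star\mathsf p\star\delta^{-1}$. Applying
Proposition~\ref{prop:conj} to each coefficient of $\mathsf p$ gives
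$I(\mathsf d)=\Mac(\sigma^rq)^{r\chi(X)}I(\mathsf p)$, which is the claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BR}]
Each $K$ agrees with $\F$ outside a finite set, so it is slope stable. Each
$J$ has $H^0(J)=\F$ stable, $H^1(J)$ of finite length and $\Hom(\cC,J)=0$, so
it is a PT pair in the sense of \cite[Def.~3.1]{Toda}. The stacks of stable
sheaves and of PT pairs are open in $\cM$ and are $\mathbb G_m$-gerbes over
the DT and PT moduli spaces \cite[Sec.~3]{Toda}. Such a gerbe is smooth of
relative dimension $-1$. Hence $\phi^*\nu_{\cM}=-\nu_{\DT}$ and
$\psi^*\nu_{\cM}=-\nu_{\PT}$ on the Quot schemes, and \eqref{eq:BR} is case
(B) of Theorem~\ref{thm:A} multiplied by $-1$.
\end{proof}

\section{Application to locally free sheaves}

Now let $\F$ be locally free of rank $r$ on any smooth $3$-fold $X$, and let
$\mathsf Z_{X,\F}$ be the left hand side of Theorem~\ref{thm:B}. (If $X$ is
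not quasi-projective, its Quot schemes and symmetric products are to be read
as algebraic spaces.) The stratification used in \cite{BF} and
\cite[Sec.~3]{BR} reduces the theorem to one example.

\begin{lemma}\label{lem:power}
There is a series $\mathsf C_r\in1+q\Z[[q]]$, depending only on $r$, such that
$\mathsf Z_{X,\F}=\mathsf C_r^{\chi(X)}$.
\end{lemma}

\begin{proof}
Let $W_k=\Quot_{\A^3}(\OO^{\oplus r},k)$, let $W_k^0\subset W_k$ be the locus
of quotients supported at the origin, and put $c_k=\chi(W_k^0,\nu_{W_k})$.
Consider the fibre over $\sum_in_ix_i$ of the support morphism
$\Quot_X(\F,n)\to\Sym^nX$, where the $x_i$ are distinct. Choose formal
coordinates and a trivialisation of $\F$ at each $x_i$. Direct sum then gives
a bijective morphism from $\prod_iW^0_{n_i}$ to the fibre.

A deformation of such a quotient over an Artin local ring is again a direct
sum of quotients of the completed stalks $\widehat{\F}_{x_i}$. So
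$\Quot_X(\F,n)$ and $\prod_iW_{n_i}$ have isomorphic complete local rings at
corresponding points. These points then have a common \'etale neighbourhood
\cite[Cor.~2.6]{Artin}, and the Behrend functions agree at them. The weighted
Euler characteristic of the fibre is therefore $\prod_ic_{n_i}$.

Write $e=\chi(X)$. The cycles with exactly $m_k$ points of multiplicity $k$,
for each $k$, form a stratum of Euler characteristic
$e(e-1)\cdots(e-m+1)/\prod_km_k!$, where $m=\sum_km_k$. Summing over the
strata gives $\mathsf Z_{X,\F}=(1+\sum_{k\geq1}c_kq^k)^e$ by the multinomial
theorem.
\end{proof}

As the example we take the trivial bundle on a quintic. Rigidity is used in a
similar way, for simple bundles, by Ricolfi \cite{Ricolfi}.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $X\subset\PP^4$ be a smooth quintic and $\F=\OO_X^{\oplus r}$. If
$K\subset\F$ has finite colength, then $\Ext^i(\F/K,\F)=0$ for $i\leq2$, so
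\[
\Hom(K,\F)=\Hom(\F,\F)=\C^{r^2},\qquad \Ext^1(K,\F)=\Ext^1(\F,\F)=0.
\]
By cohomology and base change, the maps to $\F$ form a vector bundle of rank
$r^2$ over an open neighbourhood of the image of $\phi$ in the stack of
sheaves with Chern character $\ch(\F)-n[\mathrm{pt}]$. The scheme
$\Quot_X(\F,n)$ is the open locus of injective maps in this bundle. Hence
$\phi$ is smooth of relative dimension $r^2$, and the Behrend function of the
Quot scheme is $(-1)^{r^2}\phi^*\nu_{\cM}$.

Since $\G=0$, Theorem~\ref{thm:A} shows that $\mathsf Z_{X,\F}$ is a constant
multiple of $\Mac((-1)^rq)^{r\chi(X)}$. Setting $q=0$ shows that the constant
is $1$. As $\chi(X)=-200\neq0$ and the group $1+q\Z[[q]]$ is torsion free,
Lemma~\ref{lem:power} gives $\mathsf C_r=\Mac((-1)^rq)^r$. The same lemma now
proves the theorem for every $X$ and $\F$.
\end{proof}

\end{document}
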